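\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\At{{{\cal A}_{\theta}}}
\def\B{{\cal B}}
\def\n{{\nabla}}
\def\db{{\bar\partial}}
\def\ve{{\varepsilon}}
\def\QED{{\hfill Q.E.D.}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\title{Projective modules over non-commutative six-tori: existence of 1/8 BPS connections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}.
We consider Hermitian Yang--Mills connections on six-dimensional non-commutative tori. Let $\mu$ be a positive element of the K-group and $I(\mu)$ its quartic invariant. We prove that if $I(\mu)>0$, then for every non-commutativity parameter and every flat metric a multiple of $\mu$ is represented by a module with such a connection. Conversely, if $I(\mu)<0$ and $-I(\mu)$ is not a square, then for almost all parameters no multiple of $\mu$ is so represented. Thus, apart from the square case, the existence of 1/8 BPS fields on a generic six-torus is decided by the sign of one polynomial in the topological numbers.

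\section{Introduction.}
\label{sec:intro}

This paper is about BPS fields on six-dimensional non-commutative tori. Astashkevich and Schwarz \cite{AS} proved that a positive K-theory class carries a 1/2 BPS field, that is, a connection of constant curvature, exactly when it is a generalized quadratic exponent (a pure spinor). Such classes are very special: in dimension six they lie on a cone of dimension 16 in a space of dimension 32. A general class can carry only 1/8 BPS fields. These solve a nonlinear elliptic system, and our aim is to decide from the topological numbers whether solutions exist.

The answer is given in terms of Igusa's quartic polynomial $I$. This polynomial and BPS connections are defined below.

\begin{thm}
\label{thm:1}
Let $\At$ be a six-dimensional non-commutative torus with an arbitrary parameter $\theta$ and an arbitrary flat metric $g$. Let $\mu\in K_0(\At)$ be positive and $I(\mu)>0$. Then a positive multiple of $\mu$ is the class of a projective module with a smooth BPS connection.
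\end{thm}

\begin{thm}
\label{thm:2}
Fix $\mu$ such that $-I(\mu)$ is not the square of a rational number. For almost every pair $(\theta,g)$ for which $\mu$ is positive the following holds. A positive multiple of $\mu$ is the class of a projective $\At$-module with a BPS connection if and only if $I(\mu)>0$.
\end{thm}

Multiples cannot be avoided in Theorem \ref{thm:1}: for $\theta=0$ a class of rank one with $I>0$ is not the class of any bundle. We obtain no bound for the multiple. We do not treat the case where $-I(\mu)$ is a square, zero included. That case contains the D0--D6 system, whose bound states are expected to exist on only one side of a wall \cite{Wi}.

In dimension two all Yang--Mills minima have constant curvature \cite{CR}; for instantons in dimension four see \cite{ANS}. In dimension six the condition $I>0$ is predicted by supergravity, where it singles out the charges of regular 1/8 BPS black holes \cite{FM}. Douglas, Reinbacher and Yau \cite{DRY} turned the analogous prediction for simply connected Calabi--Yau threefolds into a conjecture on stable sheaves. The closest mathematical results known to us concern abelian threefolds. Oberdieck, Piyaratne and Toda \cite{OPT} showed that Donaldson--Thomas invariants do not jump when $I\geq 0$, and Hotchkiss and Perry \cite{HP} used these invariants to produce objects of twisted derived categories. Markman \cite{Ma} related classes with $I>0$ to abelian sixfolds of Weil type, and constructed ideal sheaves in such classes which deform to first order in non-commutative directions. These results concern sheaves and complexes on algebraic tori. Theorem \ref{thm:1} gives smooth connections for all real $\theta$ and $g$, and its proof uses neither these results nor the Donaldson--Uhlenbeck--Yau theorem.

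The rest of the introduction contains the definitions and a plan of the proof. Section \ref{sec:quartic} treats the quartic invariant, section \ref{sec:rational} the action of rational dualities, and section \ref{sec:deform} deformations of BPS connections. The theorems are proved in sections \ref{sec:proof1} and \ref{sec:proof2}.

Let $L$ be a lattice in a real vector space $V$ of dimension six, and let $\theta\in\Lambda^2V^*$. The smooth torus $\At$ consists of the rapidly decreasing series in unitaries $U_\beta$, $\beta\in L$, where $U_\beta U_{\beta'}=e^{\pi i\theta(\beta,\beta')}U_{\beta+\beta'}$. It has the derivations $\delta_xU_\beta=2\pi i\langle x,\beta\rangle U_\beta$, $x\in V^*$, and the canonical trace $\tau$. Modules are finitely generated projective Hermitian right modules, and connections are Hermitian. The induced trace on ${\rm End}\,E$ is also denoted by $\tau$. The curvature $F$ of a connection belongs to $\Lambda^2V\otimes{\rm End}\,E$. By \cite{Ell} we have $K_0(\At)=\Lambda^{even}L$, and the class $\mu$ of $E$ satisfies
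\[
{\rm ch}(E)=\tau(e^{F/2\pi i})=e^{\iota(\theta)}\mu,\qquad
\iota(\theta)=\sum_{i<j}\theta_{ij}\iota_i\iota_j .
\]
A class $\mu$ is {\it positive} if the component $d$ of degree zero of $e^{\iota(\theta)}\mu$ is positive. We then write
\[
e^{\iota(\theta)}\mu=d\,e^{f}\kappa,\qquad f\in\Lambda^2V,\qquad
\kappa=1+\kappa_{(4)}+\kappa_{(6)} .
\]
The traceless part of the curvature is $F^\circ=F-2\pi if$, and $d\kappa=\tau(e^{F^\circ/2\pi i})$.

Let $g$ be a Euclidean metric on $V^*$. A connection is called {\it BPS} if, for some orthogonal complex structure $J$ with K\"ahler form $\omega$,
\begin{equation}
\label{bps}
(F^\circ)^{0,2}=0,\qquad \Lambda_\omega F^\circ=0 .
\end{equation}
Since every Weyl spinor in dimension six is pure, this is the supersymmetry condition of \cite{CDS}, \cite{Sch}.

In a suitable basis $e_k,e'_k$ ($k=1,2,3$) of $V$, with $\omega_k=e_k\wedge e_k'$, we have
\begin{equation}
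\label{normal}
\kappa=1-\lambda_1\omega_2\omega_3-\lambda_2\omega_3\omega_1-\lambda_3\omega_1\omega_2
+q\,\omega_1\omega_2\omega_3 .
\end{equation}
If $v$ is the covolume of $L$ in this basis, then
\begin{equation}
\label{igusa}
I(\mu)=d^4v^{-2}(4\lambda_1\lambda_2\lambda_3-q^2).
\end{equation}
This is a quartic polynomial in $\mu$ with rational coefficients, and it does not depend on $\theta$ \cite{Ig}.

The basis in (\ref{normal}) can be taken orthonormal. If $I(\mu)>0$, we can make all $\lambda_k$ positive by changing signs of the $e_k'$. The complex structure for which the $e_k+ie_k'$ have type $(1,0)$ will then be called {\it canonical}. It is the orthogonal factor in the polar decomposition of the 2-form $*\kappa_{(4)}$, up to sign, so it depends continuously on $(\theta,g)$. The form $\kappa_{(4)}$ has type $(2,2)$ with respect to it.

The connections of Theorem \ref{thm:1} are BPS for the canonical structure. This has two consequences. First, by the Chern--Weil identity
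\[
\|F\|^2=4\pi^2d\,\bigl(|f|^2+2\lambda_1+2\lambda_2+2\lambda_3\bigr)
+4\|(F^\circ)^{0,2}\|^2+\|\Lambda_\omega F^\circ\|^2
\]
they are absolute minima of the Yang--Mills functional, and the first term on the right is the minimal value. Second, for $\theta=0$ we get the abelian analogue of the conjecture of \cite{DRY}, up to multiples. Namely, take a rational Hodge class of positive rank on an abelian threefold with $\kappa_{(4)}=-\Theta^2/2$, where $\Theta$ is a K\"ahler class, and $|\kappa_{(6)}|<\Theta^3/3$. For any K\"ahler class, a multiple of it is the Chern character of a polystable vector bundle.

The proof of Theorem \ref{thm:1} has four steps.

First, rational dualities reduce the problem to finding, on some other torus, one BPS connection that survives all small changes of $\theta$ and $g$. It has to have the same $g$ and $\kappa$ as the given data, and the same $I$ modulo squares.

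Second, we realize these data by a sum of three modules of constant curvature.

Third, we compute the cubic obstruction to deforming this sum. It is a theta function, and we find a nondegenerate critical point of a linear perturbation of it.

Fourth, we deform the sum along this critical point into an irreducible BPS connection which is rigid up to symmetries, and therefore survives.

Some of these ideas have a history. Treating a black hole as a bound state of flat branes, with a change of the moduli adding linear terms to the superpotential, is taken from \cite{CGMS}. The role of triangle inequalities for three branes was found in \cite{DM}. The algebra in the second step is the algebra of a linear foliation, as in \cite{Fu}, and theta functions occur as products of holomorphic vectors in \cite{PS}. The proof of Theorem \ref{thm:2} adapts Voisin's method \cite{Vo} to a real quadratic analogue of the sixfolds of \cite{Ma}.

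\section{The quartic invariant.}
\label{sec:quartic}

In this section we write a class as a sum of two generalized quadratic exponents and deduce an approximation lemma.

The space $N=V\oplus V^*$ acts on $\Lambda V$ by exterior multiplication and contraction. Let $G$ be the even Clifford group. It is generated by the nonzero scalars, by $GL(V)$, and by the operators $e^b$ and $e^{\iota(\vartheta)}$, where $b\in\Lambda^2V$ and $\vartheta\in\Lambda^2V^*$. It acts on $N$ by conjugation, and $G/\R^*=SO(N)$. The subgroup $G_\Q$ of elements rational with respect to $L$ is dense. The operators $e^b$ and $e^{\iota(\vartheta)}$ preserve $I$, and an element of $G_\Q$ multiplies $I$ by a rational square \cite{Ig}.

Let $\mu\in\Lambda^{even}V$ be rational, and suppose that $-I(\mu)$ is not a square. Apply a rational operator $e^{\iota(\vartheta)}$ that makes the constant term nonzero, then a scalar and a suitable $e^b$. This brings $\mu$ to the form (\ref{normal}) in a rational basis. By (\ref{igusa}) the number $s=\sqrt{q^2-4\lambda_1\lambda_2\lambda_3}$ is not rational, so all $\lambda_k\neq0$. Expanding the products one checks that (\ref{normal}) is equal to $\varphi_++\varphi_-$, where
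\begin{equation}
\label{secant}
\varphi_\pm=\frac{s\pm q}{2s}\prod_{k=1}^3\Bigl(1+\frac{\pm s-q}{2\lambda_k}\,\omega_k\Bigr).
\end{equation}
Thus $\mu$ is a sum of two generalized quadratic exponents, conjugate over the field $\Q(\sqrt{-I(\mu)})$. Their annihilators $N_+$ and $N_-$ are complementary maximal isotropic subspaces, also conjugate over this field.

\begin{lem}
\label{lem:approx}
Let $\mu_0,\mu_1$ be rational, let $I(\mu_0)>0$, and let $I(\mu_1)/I(\mu_0)$ be a rational square. Then $G_\Q$ meets the set $\{\gamma\in G\mid\gamma\mu_1=\mu_0\}$ in a dense subset.
\end{lem}

{\bf Proof:} Approximate a point of this set by $\gamma'\in G_\Q$ and put $\mu'=\gamma'\mu_1$. Then $\mu'$ is rational and close to $\mu_0$, and $I(\mu')/I(\mu_0)$ is a square. It suffices to send $\mu'$ to $\mu_0$ by a rational element close to $1$.

We may assume that $\mu_0$ has the form (\ref{normal}). A scalar, an operator $e^b$ and the symplectic Gram--Schmidt process, all rational and close to $1$, bring $\mu'$ to the form (\ref{normal}) in the same basis. By (\ref{secant}),
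\[
\mu_0=u_1u_2u_3+\bar u_1\bar u_2\bar u_3,\qquad
\mu'=u'_1u'_2u'_3+\bar u'_1\bar u'_2\bar u'_3 .
\]
Here $u_k$ and $u_k'$ are close to each other and lie in the plane $\langle1,\omega_k\rangle$ over one and the same imaginary quadratic field. The vectors $u_k,\bar u_k$ form a basis of this plane. The map $u_k'\mapsto u_k$, $\bar u_k'\mapsto\bar u_k$ is therefore rational and close to $1$. Such a map of the $k$-th factor is induced by an element of $G_\Q$ close to $1$, because it is a product of a diagonal matrix and two unipotent triangular matrices close to $1$.
\QED

\section{Rational dualities.}
\label{sec:rational}

Consider triples $(\theta,g,\mu)$ with $\mu$ rational and positive and $I(\mu)>0$.

\begin{defi}
A triple is realizable if a positive multiple of $\mu$ is the class of an $\At$-module with a connection that is BPS for $g$ and the canonical complex structure.
\end{defi}

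\begin{lem}
\label{lem:dual}
Let $\gamma\in G_\Q$ satisfy $\gamma\mu=\mu'$ and
\begin{equation}
\label{cell}
e^{\iota(\theta')}\gamma\,e^{-\iota(\theta)}=c\,e^bA,
\end{equation}
where $c\in\R^*$, $b\in\Lambda^2V$, and $A\in GL(V)$ takes $g$ to $g'$. Then $(\theta,g,\mu)$ is realizable if and only if $(\theta',g',\mu')$ is.
\end{lem}

{\bf Proof:} The hypothesis is symmetric, and it gives $\kappa'=A\kappa$. So it is enough to turn a module with curvature $F$ into a module with curvature $AF$ plus a scalar, whose class is proportional to $\mu'$.

Suppose first that $\gamma$ lies over $SO(6,6|\Z)$. Equation (\ref{cell}) says that $\theta'$ is the fractional linear transform of $\theta$. By \cite[Theorem 1.1 and section 4]{Li} this transformation is realized by a complete Morita equivalence. By \cite[sections 4 and 5]{Sch} such an equivalence acts on $K_0$ through the spinor representation, and carries a connection with curvature $F$ to one with curvature $AF$ plus a scalar.

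If $\gamma=e^{\iota(\vartheta)}$, we tensor with a finite dimensional unitary module over the rational torus ${\cal A}_{-\vartheta}$, as in \cite[section 5]{Rf} and \cite{AS}. If $\gamma\in GL(V)$, we have to replace $L$ by a commensurable lattice. For this we restrict the module to the subalgebra generated by a common sublattice and then induce. These operations keep the curvature and multiply the trace by a constant.

A primitive isotropic sublattice of rank six in $L\oplus L^*$ has an isotropic complement. Hence any $\gamma\in G_\Q$ is a product $\gamma_1\gamma_2$, where $\gamma_2$ lies over $SO(6,6|\Z)$ and $\gamma_1$ preserves $V^*\subset N$. The element $\gamma_1$ is a product of a scalar and of elements of the last two kinds. These act on all parameters $\theta$, so the intermediate tori are defined.
\QED

\begin{prop}
\label{prop:spread}
Suppose that $(\theta,g,\mu_0)$ is realizable for all $(\theta,g)$ near $(\theta_0,g_0)$. Let $(\theta_1,g_1,\mu_1)$ be a triple such that $I(\mu_1)/I(\mu_0)$ is a square, and such that some $A\in GL(V)$ takes its metric and its class $\kappa$ to those of $(\theta_0,g_0,\mu_0)$. Then $(\theta_1,g_1,\mu_1)$ is realizable.
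\end{prop}

{\bf Proof:} The element $(d_0/d_1)\,e^{-\iota(\theta_0)}e^{f_0}Ae^{-f_1}e^{\iota(\theta_1)}$ sends $\mu_1$ to $\mu_0$. By Lemma \ref{lem:approx} it is a limit of elements $\gamma\in G_\Q$ with the same property. The products $e^{-\iota(\theta)}c\,e^bA'$ form an open subset of $G$ on which $\theta,c,b,A'$ are coordinates. Thus $\gamma e^{-\iota(\theta_1)}=e^{-\iota(\theta)}c\,e^bA'$, with $\theta$ close to $\theta_0$ and $A'$ close to $A$. The triple $(\theta,A'g_1,\mu_0)$ is realizable, and Lemma \ref{lem:dual} applies.
\QED

\section{Deformations of BPS connections.}
\label{sec:deform}

Write $E=p{\cal A}_\theta^m$ for a projection $p$. Then $\B={\rm End}\,E$ consists of matrices of Fourier series, and has the usual Sobolev norms $\|\cdot\|_r$; we put $\|\cdot\|=\|\cdot\|_0$. For $r\geq4$ these norms dominate the operator norm and are submultiplicative, up to constants independent of $\theta$. A connection acts on $\B$ as $\delta$ plus multiplications by smooth elements. Hence Rellich's lemma, elliptic estimates and Hodge theory hold as on the ordinary torus. Convergence of modules with connections over varying tori will mean convergence of $\theta$, of the lattice $L\subset V$, and of $p$ and the connection form in all Sobolev norms.

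Fix $g$, $J$ and a connection $\n$. Put $\Omega^k=\Lambda^{0,k}\otimes\B$ and $\db=\n^{0,1}$. We pair $\Omega^k$ with $\Omega^{3-k}$ by $\tau(\phi\wedge\alpha)\in\Lambda^{0,3}\cong\C$. The corresponding antilinear star operator $\star$ exchanges, up to signs, the elliptic operator
\[
D=\db+\db^*:\ \Omega^1\oplus\Omega^3\to\Omega^0\oplus\Omega^2
\]
with its adjoint. So $D$ has index zero. We identify $\alpha\in\Omega^1$ with the anti-Hermitian 1-form $a=\alpha-\alpha^*$. For $u\in\Omega^3$ define
\[
\Psi(\alpha,u)=\Bigl(\tfrac12\bigl(\n^*a-i\Lambda_\omega F^\circ_{\n+a}\bigr),\ \phi+\db^*u\Bigr),
\qquad \phi=(F^\circ_{\n+a})^{0,2}.
\]
By the K\"ahler identities, $\Psi$ is the sum of $\Psi(0,0)$, of $D(\alpha,u)$, and of a quadratic term in $\alpha$ without derivatives. The two terms of the first component are anti-Hermitian and Hermitian respectively, and both have trace zero. Thus $\n+a$ is BPS if the first component and $\phi$ vanish.

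Let $K(\n)\subset\Omega^1$ be spanned by the scalar forms and the forms $(\iota_xF^\circ)^{0,1}$, with $x$ of type $(1,0)$. These are the infinitesimal twists and translations of $\n$. If $\n$ is BPS, then $\db^2=0$, and we denote by $H^k$ the spaces of harmonic forms. In that case $K(\n)\subset H^1$, since $\n(\iota_xF^\circ)=\n_xF^\circ$ and $\n^*F=0$. If moreover $I(\mu)>0$, then $\dim K(\n)=6$. Indeed, if $\iota_xF^\circ$ is scalar then it is zero, so $\iota_x\kappa_{(4)}=0$ and $x=0$.

Because of these symmetries $D$ is never onto. The next lemma shows that the equations we cannot solve hold automatically.

\begin{lem}
\label{lem:auto}
Consider a sequence of data $(E,\n,g,J)$, with $\kappa_{(4)}$ of type $(2,2)$, converging to a BPS connection. Suppose that along the sequence

a) $\|\alpha\|_5\to0$ and $\|u\|\leq C\|\db^*u\|$;

b) $h=\phi+\db^*u$ lies in a finite dimensional space, a basis of which converges in all Sobolev norms to a basis of a space $\cal C$ of $\db$-closed forms;

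c) no nonzero element of $\cal C$ annihilates all $L^2$-limits of sequences of forms from $K(\n+a)+\db_{\n+a}\B$.

\noindent Then $h$, $\phi$ and $u$ eventually vanish.
\end{lem}

{\bf Proof:} The Bianchi identity gives $\db\phi=-[\alpha,\phi]$. Therefore
\[
\|\db^*u\|^2=\langle u,\db h-\db\phi\rangle\leq o(1)\,\|\db^*u\|\,(\|h\|+\|\phi\|),
\]
so that $\|\phi-h\|\leq o(1)\|h\|$. The same identity shows that $\phi$ annihilates $\db_{\n+a}\B$. Further, $\tau(\phi)=0$. The vanishing of the $(1,3)$-part of $\kappa_{(4)}$ means that $\tau\bigl((F^\circ_{\n+a})^{1,1}\wedge\phi\bigr)=0$. Contracting with $x$, we see that $\phi$ annihilates $K(\n+a)$. If $h\neq0$ infinitely often, a subsequence of $\phi/\|h\|$ converges to a nonzero element of $\cal C$, which contradicts c). So $h=0$, and then $\phi=0$ and $u=0$.
\QED

\begin{defi}
A BPS connection is rigid if $H^0=\C$ and $H^1=K(\n)$.
\end{defi}

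\begin{prop}
\label{prop:open}
Let $I(\mu)>0$. Suppose that a module of class $\mu$ over ${\cal A}_{\theta_0}$ has a rigid BPS connection for $g_0$ and the canonical complex structure. Then $(\theta,g,\mu)$ is realizable for all $(\theta,g)$ near $(\theta_0,g_0)$.
\end{prop}

{\bf Proof:} Let $(\theta_n,g_n)\to(\theta_0,g_0)$, and take the canonical structures $J_n\to J$. For the product defined by $\theta_n$ we have $p^2-p\to0$ in every Sobolev norm. Functional calculus gives smooth projections $p_n\to p$ over ${\cal A}_{\theta_n}$. Compressing the connection form by $p_n$ we get connections $\n_n\to\n$. The classes of the new modules are integral and converge to $\mu$, so they are eventually equal to $\mu$. Also $\Psi_n(0,0)\to0$.

Put ${\cal K}_n=K(\n_n)\oplus\Lambda^{0,3}\cdot1$. By rigidity ${\cal K}_n\to\ker D$ and $\star{\cal K}_n\to\ker D^*$. The operators
\[
D_n:\ {\cal K}_n^\perp\to(\Omega^0\oplus\Omega^2)/\star{\cal K}_n
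\]
are uniformly bounded below from $\|\cdot\|_5$ to $\|\cdot\|_4$. Otherwise the elliptic estimate and Rellich's lemma would produce a nonzero element of $\ker D$ orthogonal to $\ker D$. These operators have index zero, so they are invertible. The contraction principle gives $(\alpha_n,u_n)\in{\cal K}_n^\perp$, tending to zero, with $\Psi_n(\alpha_n,u_n)\in\star{\cal K}_n$. They are smooth by elliptic regularity.

The first component of $\Psi_n$ is a scalar of trace zero, so it vanishes. Lemma \ref{lem:auto}, with ${\cal C}=\star K(\n)$, gives $\phi_n=0$ for large $n$.
\QED

\section{Proof of Theorem \ref{thm:1}.}
\label{sec:proof1}

Let $(\theta,g,\mu)$ be given, and let $J$ be the canonical structure. We keep $V,g,J,\kappa$ and forget $L$ and $\theta$. All lattices in $V$ are equivalent under $GL(V)$. So by Propositions \ref{prop:spread} and \ref{prop:open} it is enough to construct a torus with some lattice in $V$, and a module over it of some class $\mu_0$, such that

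a) the module has the given class $\kappa$;

b) $I(\mu_0)/I(\mu)$ is a square;

c) the module has a rigid BPS connection for $g$ and $J$.

Start with an orthonormal basis in which (\ref{normal}) holds with $\lambda_k>0$. Rescaling each pair $e_k,e_k'$ we obtain
\begin{equation}
\label{target}
\kappa=1-\Theta^2/2+q\,\omega_1\omega_2\omega_3,\qquad \Theta=\omega_1+\omega_2+\omega_3,\qquad |q|<2 .
\end{equation}
Now apply the unitary $3\times3$ Fourier matrix to the $(1,0)$-forms $\sigma_k=e_k+ie_k'$. This preserves (\ref{target}). Since all entries of the matrix have the same modulus, in the new basis
\begin{equation}
\label{slopes}
\Lambda_\omega\omega_1=\Lambda_\omega\omega_2=\Lambda_\omega\omega_3 .
\end{equation}
The indices $j$ and $k$ below are taken modulo 3.

\subsection{Construction of three curvature forms.}

Put ${\rm Her}(n_1,n_2,n_3)=2(n_1n_2+n_2n_3+n_3n_1)-n_1^2-n_2^2-n_3^2$. By Heron's formula this is $16$ times the squared area of a triangle with sides $\sqrt{n_j}$.

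\begin{lem}
\label{lem:forms}
There exist real traceless matrices $S_j={\rm diag}(S_{j1},S_{j2},S_{j3})$, positive numbers $r_j$ and positive integers $n_j$ with the following properties. Put $f_j=\sum_kS_{jk}\omega_k$ and $\Delta_j=S_{j+1}-S_{j+2}$. Then

1) $\sum_jr_je^{f_j}=\kappa$;

2) $\Delta_{jj}>0$, $\Delta_{jk}<0$ for $k\neq j$, and $S_{11},S_{12},S_{13}$ are distinct;

3) the $n_j$ are proportional to the numbers $\det\Delta_j/r_j$;

4) $n_j<n_{j+1}+n_{j+2}$, and ${\rm Her}(n_1,n_2,n_3)/I(\mu)$ is a square.
\end{lem}

{\bf Proof:} Let $\rho=e^{2\pi i/3}$ and $S_{jk}=2\,{\rm Re}(\zeta_j\rho^k)$, where $\zeta_j\in\C$. Then ${\rm tr}\,S_j=0$ and $\det S_j=2\,{\rm Re}\,\zeta_j^3$. Condition 1) follows from $\sum r_j=1$ and
\begin{equation}
\label{moments}
\sum r_j\zeta_j=\sum r_j\zeta_j^2=0,\qquad\sum r_j|\zeta_j|^2=1,\qquad 2\,{\rm Re}\sum r_j\zeta_j^3=q .
\end{equation}
We look for solutions of the form
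\[
\zeta_j=c\,e^{i\psi}(\rho^j+w\rho^{2j}+w'),\qquad r_j=\tfrac13\bigl(1+2\,{\rm Re}(u\rho^j)\bigr),
\]
with $c,\psi$ real and $w,w',u$ small and complex. Up to terms of second order in $w,w',u$, equations (\ref{moments}) are
\[
w'+\bar u=0,\qquad u+2w=0,\qquad c^2=1,\qquad 2c^3\cos3\psi=q .
\]
For $w=0$ we have the solution $w'=u=0$, $c=1$, $\psi=\psi_0$, where $2\cos3\psi_0=q$ and $\sin3\psi_0>0$. By the implicit function theorem it extends to all small $w$.

We have $\zeta_{j+1}-\zeta_{j+2}=i\sqrt3\,c\,e^{i\psi}\rho^j(1-w\rho^j)$, and hence
\[
\det\Delta_j=6\sqrt3\,c^3\,{\rm Im}\bigl(e^{3i\psi}(1-w\rho^j)^3\bigr)>0 .
\]
So each $\Delta_j$, being traceless, has one positive and two negative entries. Since $\sum\Delta_j=0$, the three positive entries are in different places. After a permutation of the index $k$ the signs are as in 2). For $w=0$ the numbers $S_{1k}$ are the roots of $x^3-3x-q$, which are distinct.

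Up to a common factor,
\[
\det\Delta_j/r_j=1+{\rm Re}\bigl((1+3i\cot3\psi_0)\,w\rho^j\bigr)+O(|w|^2).
\]
Therefore every ratio $(n_1:n_2:n_3)$ close to $(1:1:1)$ occurs. Choose $t\in\Q(\sqrt{-I(\mu)})$ close to $e^{\pi i/3}$, and take integers $n_j$ proportional to $|t|^2,|1-t|^2,1$. Since ${\rm Her}(|t|^2,|1-t|^2,1)=4({\rm Im}\,t)^2$, condition 4) holds.
\QED

\subsection{Construction of a sum of three modules.}

Let $R\in GL_3(\R)$; it will be chosen in Lemma \ref{lem:crit}. The diagonal matrix $\Delta=\Delta_1\Delta_2\Delta_3$ is positive. Put
\[
M=\Delta^{1/2}R,\qquad L_j=\{m\in\Z^3\mid m_j\in n_j\Z\},\qquad Y_j=\Delta_j^{-1}ML_j,
\]
\[
\Gamma=\{(x_0,y_0)\in\R^3\times\R^3\mid y_0-S_jx_0\in Y_j\ \mbox{for all }j\}.
\]
The group $\Gamma$ acts on $x\in\R^3$ by adding $x_0$, and on $\eta_j\in Y_j$ by adding $y_0-S_jx_0$. Since $\sum\Delta_j=\sum\Delta_jS_j=0$, this identifies $\Gamma$ with the subgroup $\sum\Delta_j\eta_j=0$ of $Y_1\times Y_2\times Y_3$. Any two of the $L_j$ generate $\Z^3$. It follows that $\Gamma$ is transitive on each $Y_j$, and that the map $m=M^{-1}\sum\Delta_j\eta_j$ gives bijections
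\begin{equation}
\label{orbits}
(Y_1\times Y_2\times Y_3)/\Gamma=\Z^3,\qquad (Y_{j+1}\times Y_{j+2})/\Gamma=\Z^3/L_j=\Z/n_j .
\end{equation}
Also $(\R^3\times Y_j)/\Gamma$ is the torus $T_j=\R^3/\Gamma_j$, where $\Gamma_j=(\Delta_{j+1}\Delta_{j+2})^{-1}M(L_{j+1}\cap L_{j+2})$.

Let $\B_{ij}$ be the space of smooth $\Gamma$-invariant functions $b(x;\eta,\eta')$ on $\R^3\times Y_i\times Y_j$ which decrease rapidly, together with all derivatives, in the invariant variable
\[
y=(S_ix+\eta)-(S_jx+\eta').
\]
Under matrix multiplication at each $x$, the space $\B=\bigoplus\B_{ij}$ is a $*$-algebra. Denote by $p_j$ the unit of $\B_{jj}$. Integration of the diagonal entries over the tori $T_j$ is a trace $\tau$. The operators $\partial/\partial x_k$ and $2\pi iy_k$ are derivations annihilated by $\tau$. We put
\[
\n=\sum_k\Bigl(e_k\frac{\partial}{\partial x_k}+2\pi i\,e_k'\,y_k\Bigr).
\]

The algebra $\B_{jj}$ is the Schwartz space of $T_j\times Y_j$. Its Fourier basis consists of unitary joint eigenvectors of the derivations, with distinct eigenvalues. So it is a non-commutative torus with lattice $\Gamma_j^*\oplus Y_j\subset V$. We take $\B_{11}$ as our torus and put $E=\B p_1$.

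The space $(\R^3\times Y_j\times Y_1)/\Gamma$ covers both $T_j$ and $T_1$. Lifting to it a fine partition of unity $\sum\chi_\nu^2=1$ on $T_j$, we obtain $b_\nu\in\B_{j1}$ with $\sum b_\nu b_\nu^*=p_j$. Hence $E$ is a projective $\B_{11}$-module with ${\rm End}\,E=\B$, and its canonical trace is $\tau/\tau(p_1)$. The operator $\n$ is a connection on $E$, with constant curvature $2\pi i(f_j-f_1)$ on the summand $p_jE$.

The number $\tau(p_j)$ is the covolume of $\Gamma_j$:
\[
\tau(p_j)=\frac{n_1n_2n_3|\det M|}{\det\Delta}\cdot\frac{\det\Delta_j}{n_j}.
\]
By Lemma \ref{lem:forms} these numbers are proportional to the $r_j$. So $E$ satisfies a), and $F^\circ=2\pi i\sum f_jp_j$. By (\ref{slopes}) the connection $\n$ is BPS.

Let $d_j=\tau(p_j)/\tau(p_1)$, and let $v=n_1|\det M|/(\tau(p_1)\det\Delta_1)$ be the covolume of the lattice of $\B_{11}$. On the space $\bigotimes_k\langle1,\omega_k\rangle$, formula (\ref{igusa}) shows that $-v^2I(\nu+\omega_1\nu')$ is the discriminant of the quadratic polynomial $\det(\nu+t\nu')$, where $\nu,\nu'$ are viewed as $2\times2$ matrices. For $\sum d_je^{f_j}$ this polynomial is
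\[
\sum_jd_{j+1}d_{j+2}\,\Delta_{j2}\Delta_{j3}\,(1+tS_{j+1,1})(1+tS_{j+2,1}).
\]
Its discriminant is $-{\rm Her}$ of the three numbers $d_{j+1}d_{j+2}\det\Delta_j=vn_j$. Thus $I(\mu_0)={\rm Her}(n_1,n_2,n_3)$, and b) holds.

\subsection{Construction of a critical point of the theta function.}

For $z\in\C^3$ put $b(z)=-\pi\sum z_k\bar\sigma_kp_1$ and $\n^z=\n+b(z)-b(z)^*$. This connection has the same curvature as $\n$. Its operator $\db$ on $\B_{ij}$ is
\[
\frac12\sum_k\bar\sigma_k\Bigl(\frac{\partial}{\partial x_k}-2\pi y_k\Bigr),
\]
provided that in the definition of $y$ we replace every $\eta\in Y_1$ by $\eta+z$. We make this replacement from now on.

On $\B_{jj}$ the harmonic forms are $\Lambda^{0,k}p_j$. By (\ref{orbits}) the space $\B_{j+1,j+2}$ is the Schwartz space of $\R^3\times\Z/n_j$, and on it $y$ equals $y^{(j)}=\Delta_jx+\eta_{j+1}-\eta_{j+2}$. Consider $\partial/\partial x_k-2\pi y_k$ on Schwartz functions of $x_k$. If $\Delta_{jk}<0$, it is onto, with kernel spanned by $\exp(-\pi y_k^2/|\Delta_{jk}|)$. If $\Delta_{jk}>0$, it is injective, and the same Gaussian spans its cokernel. Hence the cohomology of $\B_{j+1,j+2}$ lies in degree one, and is represented by the forms
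\begin{equation}
\label{gauss}
\bar\sigma_j\,X_j\,\exp\Bigl(-\pi\sum_k(y^{(j)}_k)^2/|\Delta_{jk}|\Bigr),\qquad X_j:\Z/n_j\to\C .
\end{equation}
Dually, the cohomology of $\B_{j+2,j+1}$ lies in degree two.

Let $\alpha_1(z,X)$ be the $g$-harmonic representative of the sum of the three forms (\ref{gauss}), and put $W(z,X)=\frac13\tau(\alpha_1^3)$. This number depends only on the cohomology class, so we compute it from (\ref{gauss}). It is a sum over $(Y_1\times Y_2\times Y_3)/\Gamma$ of Gaussian integrals over $x\in\R^3$. The signs of the $\Delta_{jk}$ give, for each $k$, the identity
\[
\sum_j\frac{(y_k^{(j)})^2}{|\Delta_{jk}|}=\frac{2(y_k^{(k)})^2}{\Delta_{kk}}
+\frac{\bigl(\sum_j\Delta_j\eta_j\bigr)_k^2}{\Delta_{1k}\Delta_{2k}\Delta_{3k}} .
\]
The integral of the Gaussian defined by the first term does not depend on $\eta$ or $z$. Therefore, with $Q(m)=\pi\sum_k(Rm)_k^2$ and a constant $C\neq0$,
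\[
W=C\sum_{m\in\Z^3}e^{-Q(m+M^{-1}\Delta_1z)}X_1(m_1)X_2(m_2)X_3(m_3).
\]
We absorb the factor $Ce^{-Q(M^{-1}\Delta_1z)}$ into $X_1$. In suitable complex linear coordinates $t=t(z)$ we then have
\[
W=\sum_{m\in\Z^3}e^{-Q(m)+t\cdot m}X_1(m_1)X_2(m_2)X_3(m_3).
\]
The positive definite form $Q$ is still at our disposal. The function $W$ is invariant under the group ${\cal T}\cong(\C^*)^2$ of rescalings of the $X_j$ with product $1$. Put $\ell=n_1t_1+2n_2t_2+3n_3t_3$.

\begin{lem}
\label{lem:crit}
For a suitable $Q$, the function $W+\ell$ has a critical point at which the $X_j$ have no zeros, and which is nondegenerate modulo $\cal T$.
\end{lem}

{\bf Proof:} Take $Q(m)=A\sum m_k^2-\lambda\sum_{k<l}m_km_l$, with $A\gg\lambda\gg0$. Put $Z_k(i)=e^{-Ai^2+t_ki}X_k(i)$ for $i\in\Z$. The numbers $Z_k(0),\dots,Z_k(n_k)$ can take arbitrary nonzero values and serve as local coordinates in place of $(t_k,X_k)$. In these coordinates
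\[
\ell=\sum_{k=1}^3k\log\bigl(Z_k(n_k)/Z_k(0)\bigr)+{\rm const}.
\]
If $i=an_k+b$ with $0\leq b<n_k$, then
\[
Z_k(i)=Z_k(b)\,\bigl(Z_k(n_k)/Z_k(0)\bigr)^a\,e^{-A\,an_k((a-1)n_k+2b)} .
\]
The number $an_k((a-1)n_k+2b)$ is positive for $i\notin[0,n_k]$ and grows like $i^2$. So, as $A\to\infty$, the function $W$ converges, locally uniformly in the coordinates $Z$, to
\[
W_\lambda=\sum_{0\leq m_k\leq n_k}e^{\lambda(m_1m_2+m_2m_3+m_3m_1)}Z_1(m_1)Z_2(m_2)Z_3(m_3).
\]

We now isolate one simplex of the staircase triangulation of a product of simplices. Let $n=n_1+n_2+n_3$. By the triangle inequalities there is a word $k_1\dots k_n$ in the letters $1,2,3$ in which $k$ occurs $n_k$ times and adjacent letters are different. Let $P_k(i)$ be the sum of the positions of the first $i$ occurrences of $k$. Put
\[
\chi(m)=\sum_kP_k(m_k)-\binom{m_1+m_2+m_3+1}{2}.
\]
The first term is a sum of $m_1+m_2+m_3$ distinct positive integers. Hence $\chi\geq0$, with equality exactly when $m$ counts the letters in an initial segment of the word. Rescale each $Z_k(i)$ by $\exp\lambda\bigl(P_k(i)-\binom{i+1}{2}\bigr)$. This changes $\ell$ only by a constant, and in the new coordinates
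\[
W_\lambda=\sum e^{-\lambda\chi(m)}Z_1(m_1)Z_2(m_2)Z_3(m_3)\ \longrightarrow\ w_0+\dots+w_n
\qquad(\lambda\to\infty).
\]
Here $w_s$ is the monomial of the initial segment of length $s$.

The ratios $w_s/w_{s-1}$ are just the ratios $Z_k(i)/Z_k(i-1)$. So $w_0,\dots,w_n$ are coordinates on the quotient by $\cal T$. With $k_0=k_{n+1}=0$, the limit of $W+\ell$ is, up to a constant,
\[
\sum_{s=0}^n\bigl(w_s+(k_s-k_{s+1})\log w_s\bigr).
\]
This function has the nondegenerate critical point $w_s=k_{s+1}-k_s\neq0$. Such a point persists under small holomorphic perturbations. It remains to choose first $\lambda$ and then $A$ large.
\QED

We fix this $Q$ and this critical point $(z^0,X^0)$. Acting by $\cal T$, we arrange that the three components of $\alpha_1(z^0,X^0)$ have equal norms, and that $X^0_1(0)$ and $X^0_2(0)$ are real.

\subsection{Construction of a rigid BPS connection.}

To produce the linear term $\ell$ we deform the lattice. For a symmetric complex matrix $(c_{kl})$ define a real endomorphism $\xi$ of $V$ by $\xi\sigma_k=\sum c_{kl}\bar\sigma_l$. Acting as a derivation, it satisfies $\xi\Theta=0$, and hence $\xi\kappa=0$. Moreover
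\[
(\xi f_1)^{0,2}=\frac i2\sum_{k<l}(S_{1l}-S_{1k})\,c_{kl}\,\bar\sigma_k\wedge\bar\sigma_l .
\]
The $S_{1k}$ are distinct, so this is an arbitrary $(0,2)$-form. We choose $\xi$ so that $2\pi i\,\tau\bigl(b(z)\wedge(\xi f_1)^{0,2}\bigr)=\ell(z)$. For small real $\ve$ put
\[
\n^{z,\ve}=e^{\ve^3\xi}\n+b(z)-b(z)^*,
\]
where $e^{\ve^3\xi}$ acts on the form index. This is a connection on $E$ over the same algebra, with its lattice moved by $e^{\ve^3\xi}$. Conditions a) and b) still hold, and $F^\circ=2\pi i\sum(e^{\ve^3\xi}f_j)p_j$. Let $\Psi$ be the map of section \ref{sec:deform} for $\n^{z,\ve}$.

\subsubsection{Solution of the equations.}

Let $D_z$ be the operator $D$ of $\n^z$, and let $\Pi$ be the projection onto $\ker D_z^*$. The kernels of $D_z$ and $D_z^*$ have constant dimension, so they depend smoothly on $z$. We look for
\[
\alpha=\ve\alpha_1(z,X)+\alpha',\qquad(\alpha',u)\perp\ker D_z .
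\]
By the implicit function theorem the equation $(1-\Pi)\Psi=0$ has a unique small solution $(\alpha',u)$, smooth in $(\ve,z,X)$ near $(0,z^0,X^0)$. It is $O(\ve^2)$. Write $\alpha'=\ve^2\alpha_2+O(\ve^3)$. Since $\alpha_1^2$ is closed,
\begin{equation}
\label{second}
\db\alpha_2=-(1-\Pi)\alpha_1^2 .
\end{equation}

There remains $\Psi=(h^0,h)\in\ker D_z^*$. The $p_j$ are parallel, so the terms with derivatives do not contribute to $\tau(p_j\Psi)$. Also $\alpha_1^2$ has no diagonal components. It follows that the three expressions below are smooth at $\ve=0$, with the indicated values there:
\begin{align}
\ve^{-2}\tau(p_jh^0)&\ \to\ C'\bigl(\|p_j\alpha_1\|^2-\|\alpha_1p_j\|^2\bigr),\qquad C'\neq0,\label{E1}\\
\ve^{-2}\tau\bigl(\alpha_1(z,X')\wedge h\bigr)&\ \to\ \tau\bigl(\alpha_1(z,X')\wedge\alpha_1^2\bigr)=\partial_{X'}W,\label{E2}\\
\ve^{-3}\tau\bigl(b(z')\wedge h\bigr)&\ \to\ \ell(z')+\tau\bigl(b(z')\wedge[\alpha_1,\alpha_2]\bigr).\label{E3}
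\end{align}
The numbers $\tau(p_jh^0)$ are real and their sum is zero.

To identify (\ref{E3}), denote by a dot the derivative in the direction $z'$. From $\db\alpha_1=0$ we get $\db\dot\alpha_1=-[b(z'),\alpha_1]$. Using (\ref{second}) and integrating by parts, we find
\[
\dot W=\tau(\dot\alpha_1\wedge\alpha_1^2)
=\tau\bigl(b(z')\wedge[\alpha_1,\alpha_2]\bigr)+\tau(\dot\alpha_1\wedge\Pi\alpha_1^2).
\]
The last term is a linear combination, with smooth coefficients, of the derivatives $\partial_{X'}W$. So modulo these, the limit in (\ref{E3}) is $\partial_{z'}(W+\ell)$.

We keep $X_1(0)$ and $X_2(0)$ real, and require the vanishing of the left sides of (\ref{E1}) for $j=1,2$, of (\ref{E3}) for all $z'$, and of (\ref{E2}) for those $X'$ with $X_1'(0)=X_2'(0)=0$. These are $2n+4$ real equations in $2n+4$ real unknowns.

Consider them at $\ve=0$. By $\cal T$-invariance the two omitted derivatives of $W$ are linear combinations of the other $\partial_{X'}W$. Hence, by Lemma \ref{lem:crit}, equations (\ref{E2}) and (\ref{E3}) cut out the $\cal T$-orbit of $(z^0,X^0)$ transversally. On this orbit (\ref{E1}) and the reality conditions cut out the point $(z^0,X^0)$ transversally. So the system has a nondegenerate solution for every small $\ve$.

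For this solution with $\ve\neq0$ we have $h^0=0$ and
\[
h=c_2p_2+c_3p_3+h',\qquad c_j\in\Lambda^{0,2}.
\]
Here $h'$ lies in the two-dimensional space of off-diagonal harmonic forms that annihilate all $\alpha_1(z,X')$ with $X_1'(0)=X_2'(0)=0$. We apply Lemma \ref{lem:auto} as $\ve\to0$. Its conditions a) and b) are clear, so we check c).

The limits in question include $K(\n^{z^0})$. If $h$ annihilates this space, then $r_2c_2+r_3c_3=0$ and $c_2\wedge\iota_x(f_2-f_3)=0$ for all $x$ of type $(1,0)$. Since $f_2-f_3$ is nondegenerate, $c_2=c_3=0$. The limits also include $[\alpha_1,p_j]=\lim\ve^{-1}\db_{\n+a}p_j$. These forms span the tangent space to the $\cal T$-orbit, which is complementary to the space of the $X'$ above. If $h'$ annihilates them, then $h'=0$.

Thus $\phi=0$ and $u=0$. The connection $\n'=\n^{z,\ve}+a$ is BPS for all small $\ve\neq0$, and it is smooth by elliptic regularity.

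\subsubsection{Rigidity.}

Fix $\ve$. Let $\cal S$ be the manifold of all connections $\n^{z,\ve}+a$ with $(\n^{z,\ve})^*a=0$ and $\tau(p_ja)=0$ for all $j$. Let $\B^\perp$ be the space of anti-Hermitian elements orthogonal to the $p_j$. Consider the map
\begin{equation}
\label{slice}
T_{\n'}{\cal S}\oplus K(\n')\oplus\B^\perp\to\{\mbox{anti-Hermitian 1-forms}\},\qquad
(a_1,a_2,b)\mapsto a_1+a_2+\n'b,
\end{equation}
on Sobolev completions. At $\ve=0$, $a=0$ it is an isomorphism. This follows from the Hodge decomposition and from $\bigoplus iVp_j=iVp_1\oplus K$, which holds because $f_2-f_3$ is nondegenerate. So (\ref{slice}) is an isomorphism for small $\ve$.

The gauge transformations $\exp(i\sum s_jp_j)$ preserve $\cal S$ and rotate the phases of the $X_j$. Suppose that $i\sum s_jp_j+b$ is parallel, where $b\in\B^\perp$. Then $\n'b$ is tangent to $\cal S$, so $b=0$. Since all $X_j\neq0$, the $s_j$ are equal. Thus $H^0=\C$.

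An element of $H^1$ solves the linearization of (\ref{bps}). By (\ref{slice}) we can change it, by $K(\n')$ and by an infinitesimal gauge transformation, into a vector tangent to $\cal S$. Using the diagonal gauge transformations we can also make it keep $X_1(0)$ and $X_2(0)$ real. It is then a variation of $(z,X,\alpha')$, with $u=0$, along which $\Psi$ is stationary. The linearizations in both applications of the implicit function theorem were invertible, so this variation is zero. Hence $H^1\subset K(\n')+\db\B$, that is, $H^1=K(\n')$.

So condition c) holds, and Theorem \ref{thm:1} is proved.
\QED

\section{Proof of Theorem \ref{thm:2}.}
\label{sec:proof2}

If $I(\mu)>0$, we apply Theorem \ref{thm:1}. Let $I(\mu)<0$. We will show that a BPS connection produces a complex of sheaves on a six-dimensional complex torus, and that for generic parameters this torus has too few sheaves.

\subsection{Construction of a complex torus.}

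The subspaces $N_\pm$ of section \ref{sec:quartic} are now real, and they are not rational. The group $G_0=SL(N_+)$ acts on $N=N_+\oplus N_+^*$ and lifts to a subgroup of $G$ fixing $\mu$. The orbit $G\mu$ is open, and $G_0$ is the identity component of the stabilizer of $\mu$ \cite{Ig}.

Call an orthogonal complex structure $J$ {\it admissible} if $\kappa_{(4)}$ has type $(2,2)$. The complex structure of a BPS connection is admissible. Let $J$ act on $V\oplus V^*$ by $(-J^t,J)$, and put
\[
{\cal J}=\gamma^{-1}J\gamma,\qquad\gamma=e^{-f}e^{\iota(\theta)} .
\]
The circle generated by $J$ fixes $\kappa=\gamma\mu/d$. So the circle generated by $\cal J$ lies in $G_0$, and $N_\pm$ are complex subspaces. Denote by $\mathbb T$ the torus $N/(L\oplus L^*)$ with the complex structure $\cal J$. We call $\cal J$ {\it generic} if every rational Hodge class on $\mathbb T$ is $G_0$-invariant.

\begin{lem}
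\label{lem:generic}
For almost every $(\theta,g)$, all admissible $J$ give generic $\cal J$.
\end{lem}

{\bf Proof:} The conjugates of a circle generate $G_0\cong SL_6(\R)$. So a class which is not invariant is a Hodge class for $h^{-1}{\cal J}h$ only when $h$ lies in a proper analytic subset of $G_0$. There are countably many rational classes. Hence for any $\cal J$ the structure $h^{-1}{\cal J}h$ is generic for almost all $h\in G_0$.

Fix a metric $g_0$. Almost every element of $G$ has the form $\gamma'=c\,e^bAe^{\iota(\theta)}$, and $\gamma'\mapsto(\theta,A^{-1}g_0)$ is a surjective submersion onto the space of pairs $(\theta,g)$. The structures $\cal J$ attached to this pair are $\gamma'^{-1}e^{f'}J'e^{-f'}\gamma'$. Here $\gamma'\mu=d'e^{f'}\kappa'$, and $J'$ is admissible for $g_0$ and $\kappa'$.

Since the orbit is open, for almost all $\gamma'$ the numbers $|\lambda_k|$ of $\kappa'$ in a $g_0$-orthonormal basis are distinct and nonzero. Then $J'$ preserves the three planes of (\ref{normal}), so there are only eight such $J'$. Replacing $\gamma'$ by $\gamma'h$, $h\in G_0$, does not change $\gamma'\mu$, and conjugates the eight structures $\cal J$ by $h$. Now apply Fubini's theorem.
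\QED

\begin{lem}
\label{lem:sheaves}
If $\cal J$ is generic, then every proper analytic subset of $\mathbb T$ is finite, and every reflexive coherent sheaf on $\mathbb T$ is locally free.
\end{lem}

{\bf Proof:} The $G_0$-invariant forms are spanned by the two lines $\Lambda^6N_\pm^*$ and by the powers of the 2-form $\varpi$ that pairs $N_+$ with $N_-$. The form $\varpi$ is nondegenerate of type $(1,1)$ and vanishes on $N_+$. So its signature is $(3,3)$.

Let $Z$ be an irreducible subvariety of dimension $k$, $0<k<6$. If $k\neq3$, its class is a nonzero multiple of $\varpi^{6-k}$. Take coordinates in which $\varpi$ is diagonal. The integrals over $Z$ of products of $k$ of the forms $i\,dz_a\wedge d\bar z_a$ then take both signs, which is impossible.

Let $k=3$, and let $\omega_\pm$ be K\"ahler forms on $N_\pm$, pulled back to $N$. Comparing degrees in $N_+$ and $N_-$ we get $\int_Z\omega_+^2\omega_-=\int_Z\omega_+\omega_-^2=0$. The integrands are nonnegative, so they vanish. Diagonalizing $\omega_+$ and $\omega_-$ on a tangent space of $Z$, we see that one of them is zero there. Thus $Z$ is everywhere tangent to $N_+$, or everywhere tangent to $N_-$. Its homology class spans $\Lambda^6N_+$ or $\Lambda^6N_-$, and this contradicts the irrationality of $N_\pm$.

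Choose a K\"ahler form $\omega_0$ on $\mathbb T$ relative to which $\varpi$ has eigenvalues $1,1,1,-t,-t,-t$, where $t^2-3t+1=0$. Then $\varpi^2\omega_0^4=0$. Therefore $(2rc_2-(r-1)c_1^2)\,\omega_0^4=0$ for every coherent sheaf of rank $r$. By Bando and Siu \cite[Corollary 3]{BS}, a stable reflexive sheaf with this property is locally free.

Let $\cal E$ be reflexive, and let ${\cal E}'$ be a saturated subsheaf of least positive rank. It is reflexive and stable, hence locally free. The quotient ${\cal E}/{\cal E}'$ then has depth at least two at every point. It is locally free outside a finite set, so it is reflexive. We conclude by induction on the rank.
\QED

\subsection{Construction of a complex of sheaves.}

Let $(E,\n)$ be BPS, with class a multiple of $\mu$. We compare $E$ with its translates and twists. The operator $e^{\iota(\theta)}$ identifies $\mathbb T$ with the quotient of the space of pairs $(\xi,x)\in V\oplus V^*$ by the lattice
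\[
\{(\beta,\ \theta(\cdot,\beta)+l)\mid\beta\in L,\ l\in L^*\}.
\]
The operator $e^{-f}$ replaces $\xi$ by $\eta=\xi+\iota_xf$. In the coordinates $(\eta,x)$ the complex structure is $(-J^t,J)$.

Let $\B_x$ be the space of linear maps $T:E\to E$ with $T(ea)=T(e)\,e^{\delta_x}(a)$. Parallel transport gives a trivialization $\B_x=\B\,e^{\n_x}$. Over the point $(\xi,x)$ consider the complex $\Lambda^{0,\bullet}\otimes\B_x$ defined by the operators
\[
\n^\xi_yT=[\n_y,T]-2\pi i\langle\xi,y\rangle T,\qquad y\mbox{ of type }(0,1).
\]
They commute because $F^{0,2}=2\pi if^{0,2}$ is scalar, and the complex is elliptic.

We make this family holomorphic. In the directions $\eta$ we use the usual Cauchy--Riemann operator; note that the functions $\langle\eta,y\rangle$ are holomorphic. In the directions $x$, with $\eta$ fixed, we use
\[
{\cal D}_wT=\partial_wT-T\n_w+\pi if(x,w)T,\qquad w\mbox{ of type }(0,1).
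\]
Then $[{\cal D}_w,\n_y^\xi]$ and $[{\cal D}_w,{\cal D}_y]$ are both equal to $2\pi if(w,y)+F(y,w)=0$.

In our trivialization ${\cal D}_w$ is $\partial_w$ plus right multiplication by a smooth $\B$-valued function. The Koszul--Malgrange theorem removes this term locally. (Its proof by the Cauchy kernel and the contraction principle \cite[2.2.2]{DK} applies without change to coefficients in a Banach algebra, here a Sobolev completion of $\B$.) So we have a holomorphic family of Fredholm complexes of Hilbert spaces. Splitting off the part of the differential that is invertible at a given point, we replace it locally by a complex
\[
C^0\to C^1\to C^2\to C^3
\]
of free $\cal O$-modules of finite rank, with the same cohomology sheaves ${\cal H}^k$ and the same cohomology in each fibre.

Let $R_\beta e=eU_\beta$. Then $R_\beta\in\B_{x_0}$ for $x_0=\theta(\cdot,\beta)+l$, and $[\n_y,R_\beta]=2\pi i\langle\beta,y\rangle R_\beta$. So the map $T\mapsto e^{-\pi if(x_0,x)}R_\beta T$ lifts the translation by $(\beta,x_0)$ to a holomorphic automorphism of the family. These lifts form an action up to scalars. Hence the set where the cohomology of the fibres jumps descends to $\mathbb T$, and so do the reflexive sheaves ${\cal E}nd(({\cal H}^k)^{**})$.

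\subsection{The contradiction.}

Suppose that $\cal J$ is generic. By Lemma \ref{lem:sheaves} the jumping set is discrete, and outside it the ${\cal H}^k$ are locally free. By the same lemma the sheaves ${\cal E}nd(({\cal H}^k)^{**})$ are locally free. A reflexive module over a regular local ring is free if its module of endomorphisms is free \cite[Theorem 4.4]{AG}. So the sheaves $({\cal H}^k)^{**}$ are locally free everywhere.

Let $B$ be a small ball around any point, and let $B'$ be the punctured ball. On $B'$ the sheaves $C^k$ and ${\cal H}^k$ are free. Since the complex dimension is six, $H^0(B',{\cal O})={\cal O}(B)$ and $H^a(B',{\cal O})=0$ for $1\leq a\leq4$. The two hypercohomology spectral sequences give, for $0\leq k\leq3$,
\[
{\cal H}^k(B)=H^k\bigl(C^\bullet(B)\bigr)={\mathbb H}^k(B',C^\bullet)={\cal H}^k(B')=({\cal H}^k)^{**}(B).
\]
Thus the ${\cal H}^k$ themselves are locally free, and the cohomology of the fibres has constant dimension.

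At the origin the identity of $E$ is a nonzero class of degree zero. Taking $x=0$, we conclude that for every $\xi\in V$ there is a nonzero $T_\xi\in\B$ with $(\n^\xi)^{0,1}T_\xi=0$. Since $\Lambda_\omega F$ is scalar, integration by parts gives $\|(\n^\xi)^{1,0}T_\xi\|=\|(\n^\xi)^{0,1}T_\xi\|$. Therefore
\[
[\n_y,T_\xi]=2\pi i\langle\xi,y\rangle T_\xi\qquad\mbox{for all }y\in V^* .
\]
The operators $[\n_y,\cdot\,]$ are skew-symmetric, so the $T_\xi$ are pairwise orthogonal. This is impossible in the separable space $L^2(\B)$.

Hence no BPS connection exists when $\cal J$ is generic. Together with Lemma \ref{lem:generic}, this proves Theorem \ref{thm:2}.
\QED

\end{document}
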